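\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{nota}{Notations}
\numberwithin{equation}{section}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Torsion in the cohomology of $BPU_n$]{A short computation of the torsion in the cohomology of $BPU_n$ in low dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55R35, 55R40, 55T10, 05E05}
\keywords{classifying spaces, projective unitary groups, Serre spectral sequences, symmetric polynomials}

\begin{abstract}
We give a short proof of Fan's theorem on the $p$-primary subgroups of $H^k(BPU_n;\Zz)$, for $p$ an odd prime. The proof treats all odd primes alike, and it extends the range from $k\leq 2p+13$ ($k$ odd) and $k\leq 4p+8$ ($k$ even) to all $k\leq 2p^2+2$. Matrix calculations with Schur polynomials are replaced by a commutator identity and the extraction of a $p$th root. We also shorten the determination of the cohomology ring in dimension $11$.
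\end{abstract}

\maketitle

\section{Introduction}

Let $PU_n=U_n/S^1$ be the projective unitary group and $BPU_n$ its classifying space. The cohomology of $BPU_n$ consists of the characteristic classes of bundles of $n\times n$ matrix algebras, and its torsion is used in the topological period-index problem \cite{AW14,CG26}.

Complete calculations exist only for special $n$. Toda \cite{Tod87} found the mod $2$ cohomology for $n\equiv2$ mod $4$ and for $n=4$. The integral cohomology was described by Vistoli \cite{Vis07} for $n$ an odd prime (see also \cite{Fan25}) and by Fan \cite{Fan24a} for $n=4$.

For general $n$, Gu \cite{Gu21} obtained the integral cohomology ring up to dimension $10$ from the Serre spectral sequence of
\[BU_n\to BPU_n\to K(\Zz,3).\]
The same spectral sequence gave the $p$-primary subgroups, for odd $p$, up to dimension $2p+8$ in \cite{GZZZ22,ZZZ23,ZZ24}. Fan \cite{Fan24} then reached odd dimensions $\leq2p+13$ and even dimensions $\leq4p+8$, and determined the ring up to dimension $11$. The calculation in \cite{FZZZ24}, which goes up to dimension $14$, builds on these results. Our purpose is to give simpler proofs of the two theorems of \cite{Fan24}.

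\begin{nota}
Cohomology is integral unless coefficients are indicated. We write $G_{(p)}$ and $_pG$ for the $p$-localization and the $p$-primary subgroup of an abelian group $G$. The symbol $x$ stands for a generator of $H^3(K(\Zz,3))$, and $y_{p,i}$ for the standard class of order $p$ in $H^{2p^{i+1}+2}(K(\Zz,3))$ (see Proposition \ref{prop:K}). Their images in $H^*(BPU_n)$ keep the same names.
\end{nota}

The map $BSU_n\to BPU_n$ has fiber $B(\Zz/n)$, so it induces an isomorphism on cohomology once $n$ is inverted. Thus the odd dimensional groups are finite, and $p$-torsion occurs only for $p\mid n$. The main result is as follows.

\begin{thm}\label{thm:main}
Suppose that $p$ is an odd prime and $n=p^rm$, with $r>0$ and $p\nmid m$. For $k\leq 2p^2+2$,
\[{}_pH^k(BPU_n)=\begin{cases}
\Zz/p^r\{x\},&k=3,\\
\Zz/p\{y_{p,0}^i\},&k=i(2p+2),\ 1\leq i\leq p-1,\\
\Zz/p\{xy_{p,0}^i\},&k=i(2p+2)+3,\ 1\leq i\leq p-1,\\
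\Zz/p\{y_{p,1}\},&k=2p^2+2,\\
\Zz/p,&k=2p^2-2p+3\text{ and }r=1,\\
0,&\text{otherwise}.
\end{cases}\]
\end{thm}

\begin{rem}
This contains \cite[Theorem 1.1]{Fan24}, because $2p+13<4p+8\leq2p^2+2$. In odd dimensions $\leq2p+13$ and even dimensions $\leq4p+8$, we get $\Zz/p^r$ in dimension $3$ and $\Zz/p$ in dimensions $2p+2$, $2p+5$ and $4p+4$. For $p\geq5$ there is nothing else. For $p=3$ there is also a $\Zz/3$ in dimensions $2p+13=19$ and $4p+8=20$, and, if $r=1$, in dimension $2p+9=15$. So the groups that look exceptional at $p=3$ in \cite{Fan24} exist at every odd prime.
\end{rem}

The second result is \cite[Theorem 1.3]{Fan24}. Put $\epsilon_p=\gcd(p,n)$ and
\[\delta=\begin{cases}2,&n\equiv2\text{ mod }4,\\1,&\text{otherwise},\end{cases}
\qquad
\mu=\begin{cases}4,&n\equiv4\text{ mod }8,\\2,&n\equiv0\text{ mod }8,\\1,&\text{otherwise}.\end{cases}\]

\begin{thm}[Fan]\label{thm:ring}
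Let $n>1$. In dimensions $\leq11$, the ring $H^*(BPU_n)$ is presented by generators $x$, $y_{3,0}$, $y_{2,1}$ and $\alpha_i$ of degree $2i$, $2\leq i\leq\min\{5,n\}$, and relations
\begin{gather*}
nx,\quad \epsilon_2x^2,\quad \epsilon_3y_{3,0},\quad \epsilon_2y_{2,1},\quad \delta\alpha_2x,\\
(\delta-1)(y_{2,1}-\alpha_2x^2),\quad \alpha_3x,\quad \mu\alpha_4x.
\end{gather*}
\end{thm}

We keep Gu's spectral sequence, in which $d_3$ is the operator $\nabla=\sum_i\partial/\partial v_i$ on symmetric polynomials. In \cite{Fan24}, the order of the cokernel of $\nabla$ is bounded from above one degree at a time, using matrices in the Schur basis and separate calculations for $p=3$. The rank of $d_{2p-1}$ is bounded from below by the hook content formula, and the bounds are compared. Here nothing is counted. We write $d_{2p-1}$ as a unit times $\nabla^{p-1}$. A commutator identity shows that $\nabla$ and $\nabla^{p-1}$ form an exact sequence mod $p$ in all degrees not divisible by $p^2$. Away from the edges of the spectral sequence this leaves only $p\cdot\operatorname{coker}\nabla$, which is found by showing that the dual classes are $p$th powers.

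The only computation quoted in the proof of Theorem \ref{thm:main} is that of $H^*(K(\Zz,3))$. In particular we do not need the theorems of Vistoli \cite{Vis07} and Crowley--Gu \cite{CG21}, or the earlier low dimensional cases, all of which enter the original proof. For Theorem \ref{thm:ring} we start, as Fan does, from Gu's result in dimensions $\leq10$.

Section \ref{sec:SS} identifies the differentials. Sections \ref{sec:modp} and \ref{sec:coker} establish the two algebraic facts about $\nabla$. Theorems \ref{thm:main} and \ref{thm:ring} are deduced in Sections \ref{sec:proof} and \ref{sec:ring}.

\section{The spectral sequence and its first differentials}\label{sec:SS}

Fix a prime $p$. We recall Cartan's calculation \cite{Car54} of the cohomology of the base; see also \cite[Proposition 2.14]{Gu21}. Abbreviate $y=y_{p,0}$ and $z=y_{p,1}$.

\begin{prop}\label{prop:K}
For odd $p$, the ring $H^*(K(\Zz,3))_{(p)}$ agrees with
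\[\Zz_{(p)}[x,y,z]/(x^2,py,pz)\]
in dimensions $\leq2p^2+3$, and $y$, $z$ reduce mod $p$ to nonzero multiples of $\beta P^1x$, $\beta P^pP^1x$. For $p=2$ it agrees with $\Zz_{(2)}[x,z]/(2x^2,2z)$ in dimensions $\leq12$.
\end{prop}

Let $T^n\subset U_n$ be the diagonal torus, and let
\[\Lambda=H^*(BU_n)_{(p)}=\Zz_{(p)}[c_1,\dots,c_n]\subset\Zz_{(p)}[v_1,\dots,v_n]=H^*(BT^n)_{(p)}\]
be the ring of symmetric polynomials. Write $\Lambda^d=H^{2d}(BU_n)_{(p)}$ for its part of polynomial degree $d$, and $\bar\Lambda=\Lambda/p\Lambda$. The derivation $\nabla=\sum_i\partial/\partial v_i$ acts on $\Lambda$ by
\begin{equation}\label{eq:nabla}
\nabla c_k=(n-k+1)c_{k-1},\qquad c_0=1.
\end{equation}

For $G=U_n$, $T^n$ and $S^1$, the scalar circle in $G$ gives a fibration $BG\to B(G/S^1)\to K(\Zz,3)$. Denote the three $p$-local Serre spectral sequences by $E$, ${}^TE$ and ${}^KE$. Thus
\[E_2=H^*(K(\Zz,3))\otimes\Lambda\Longrightarrow H^*(BPU_n)_{(p)},\]
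while ${}^KE$ converges to the cohomology of a point. The inclusion $T^n\to U_n$ and the $n$ projections $T^n\to S^1$ are the identity on the scalar circle. They induce a map $E\to{}^TE$, which is injective on $E_2$, and maps ${}^KE\to{}^TE$ sending the generator $v\in H^2(BS^1)$ to the $v_i$. Only differentials of odd length can be nonzero, since the fibers have no odd cohomology.

The next lemma is obtained by Gu's method of comparing these spectral sequences \cite[Section 3]{Gu21}. Part (1) is due to Gu. Parts (2) and (3) put in closed form the differentials used in \cite[Sections 6--8]{Fan24}.

\begin{lem}\label{lem:diff}
Let $f\in\Lambda$. The following formulas hold in $E$.
\begin{enumerate}
\item $d_3(\xi f)=\pm x\xi\,\nabla f$ for $\xi\in H^*(K(\Zz,3))$.
\item If $p$ is odd, then $d_{2p-1}(xy^if)=u\,y^{i+1}\nabla^{p-1}f$ for a fixed unit $u$.
\item If $p=2$, $f\in\Lambda^4$ and $\nabla f\in2\Lambda$, then $d_7(xf)=z\cdot\frac1{12}\nabla^3f$ in $E_7^{10,2}\subset E_2^{10,2}$.
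\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose the sign of $x$ so that $d_3v=x$ in ${}^KE$. Then $d_3v_i=x$ in ${}^TE$, and the Leibniz rule gives the formula.

For the other parts, identify $v$ with $v_n$ and write $H^*(BT^n)_{(p)}=R[v]$, where $R=\Zz_{(p)}[v_1-v_n,\dots,v_{n-1}-v_n]$. Then $\nabla=d/dv$ on $R[v]$. The elements of $R$ come from $B(T^n/S^1)$, so they are permanent cycles.

(2) By multiplicativity we may take $i=0$. In ${}^KE$ the class $y$ must be killed, and the only possible source is $xv^{p-1}$. So $d_{2p-1}(xv^{p-1})=-uy$ for a unit $u$. Pass to ${}^TE$ with $\Ff_p$ coefficients, whose nonzero columns up to $2p+2$ are $0$, $3$, $2p+1$ and $2p+2$. There $v^p$ survives to page $2p+1$, and $xv^k$ is a $d_3$-boundary unless $k\equiv-1$ mod $p$. Hence $d_{2p-1}(xv^k)$ is $-uyv^{k-p+1}$ if $k\equiv-1$ mod $p$, and is zero otherwise. In both cases it equals $uy\nabla^{p-1}v^k$, and the formula follows on $R[v]$ by linearity. No shorter differential enters column $2p+2$ in either spectral sequence. The comparison map is therefore still injective on that column of page $2p-1$, and the formula holds in $E$.

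(3) In ${}^KE$, the class $z$ can only be killed from ${}^KE_4^{3,6}$, which is generated by $2xv^3$. So $d_7(2xv^3)=z$. Write $f=\sum_{k=0}^4f_kv^k$ with $f_k\in R$. The hypothesis gives $f_1,f_3\in2R$. Thus $xf_kv^k=d_3(f_kv^{k+1}/(k+1))$ for $k\neq3$, and $d_7(xf)=z\cdot(f_3/2)$ in ${}^TE$. Now $\frac1{12}\nabla^3f=f_3/2+2f_4v$. No shorter differential enters column $10$, so we conclude as in (2).
\end{proof}

The bottom row is detected on a subgroup $(\Zz/p)^2$. This argument is well known (cf.\ \cite{Vis07,Gu21b,Fan25}).

\begin{lem}\label{lem:bottom}
If $p$ is odd and $p\mid n$, then $y^i$, $xy^i$ $(i\geq0)$ and $z$ are nonzero in $H^*(BPU_n)_{(p)}$.
\end{lem}

\begin{proof}
Let $\omega=e^{2\pi\sqrt{-1}/p}$. Embed $U_p$ block diagonally in $U_n$. The matrix $\operatorname{diag}(1,\omega,\dots,\omega^{p-1})$ and the cyclic permutation matrix have a nontrivial scalar as commutator, so their images generate a subgroup $V\cong(\Zz/p)^2$ of $PU_n$. The restriction of $x$ to $H^3(BV)\cong H^2(V;S^1)\cong\Zz/p$ classifies the preimage of $V$ in $U_n$ as a central extension. This preimage is not abelian, so the restriction is nonzero.

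The ring $H^*(BV;\Ff_p)$ is exterior on classes $a,b$ of degree one and polynomial on $\xi=\beta a$, $\eta=\beta b$. Up to units, $x$ maps to $\beta(ab)=\xi b-\eta a$, and hence $y$ and $z$ map to $\xi^p\eta-\xi\eta^p$ and $\xi^{p^2}\eta-\xi\eta^{p^2}$. All the listed classes thus have nonzero image.
\end{proof}

\section{The operator $\nabla$ on $\Lambda$ modulo $p$}\label{sec:modp}

On $\bar\Lambda$ we have $\nabla^p=\sum_i(\partial/\partial v_i)^p=0$. This section proves the corresponding exactness statement.

\begin{prop}\label{prop:exact}
If $p\mid n$ and $p^2\nmid d$, then in $\bar\Lambda^d$
\[\ker\nabla=\im\nabla^{p-1}\quad\text{and}\quad\ker\nabla^{p-1}=\im\nabla.\]
\end{prop}

\begin{rem}
Elias and Qi \cite{EQ16a,EQ16b} computed the analogous homology for the operator $\sum_iv_i^2\,\partial/\partial v_i$; see \cite[Section 2.2]{Qi16}. When $p\mid n$, that operator is the transpose of $\nabla$ in the Schur basis of $\bar\Lambda$, so Proposition \ref{prop:exact} also follows from their work. We give a direct proof, based on a standard property of the Weyl algebra.
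\end{rem}

\begin{lem}\label{lem:weyl}
Let $\nabla$ and $X$ be endomorphisms of an $\Ff_p$-vector space with $[\nabla,X]=1$. Then $\ker\nabla\subset\im\nabla^{p-1}$ and $\ker\nabla^{p-1}\subset\im\nabla$.
\end{lem}

\begin{proof}
We have $[\nabla,X^k]=kX^{k-1}$. If $\nabla f=0$, this gives $\nabla^{p-1}X^{p-1}f=(p-1)!\,f$. For arbitrary $f$ it gives $X^k\nabla^kf\equiv-kX^{k-1}\nabla^{k-1}f$ modulo $\im\nabla$, and so $X^{p-1}\nabla^{p-1}f\equiv\pm(p-1)!\,f$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exact}]
Let $\Delta$ be the Vandermonde determinant. Every alternating polynomial is uniquely $\Delta$ times a symmetric one, so
\[v^{i_1}\wedge\dots\wedge v^{i_n}\longmapsto\det(v_k^{i_l})/\Delta\]
is an isomorphism $\bigwedge^n\Zz_{(p)}[v]\to\Lambda$. Since $\nabla\Delta=0$, it identifies $\nabla$ with the derivation of the exterior algebra that extends $d/dv$.

Modulo $p$, the operator $d/dv$ preserves each block $V_j=\langle v^{jp},\dots,v^{jp+p-1}\rangle$ of $\Ff_p[v]$. Hence $\bar\Lambda$ is the direct sum of the graded $\nabla$-stable subspaces
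\[M=\bigotimes_{j\geq0}{\bigwedge}^{m_j}V_j,\qquad 0\leq m_j\leq p,\quad\sum_jm_j=n.\]
Define $X_j$ on $\Ff_p[v]$ by $X_jv^i=v^{i+1}$ for $jp\leq i<jp+p-1$, and $X_jv^i=0$ for all other $i$. On $V_j\cong\Ff_p[v]/(v^p)$ it is multiplication by $v$, so $[d/dv,X_j]$ is the projection onto $V_j$. Extend $X_j$ to a derivation of the exterior algebra. It preserves $M$, and $[\nabla,X_j]=m_j$ on $M$.

If $0<m_j<p$ for some $j$, then Lemma \ref{lem:weyl} with $X=X_j/m_j$, together with $\nabla^p=0$, proves both equalities on $M$. Otherwise $M$ is the line spanned by the product of $n/p$ full blocks. The first $n/p$ blocks give $1\in\bar\Lambda^0$, and replacing a block $V_j$ by $V_{j+1}$ raises the degree by $p^2$. So these lines lie in degrees divisible by $p^2$.
\end{proof}

\section{Higher torsion in the cokernel of $\nabla$}\label{sec:coker}

Put $C^d=\Lambda^d/\nabla\Lambda^{d+1}$. We do not need the order of this group, but only the subgroup $pC^d$.

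\begin{prop}\label{prop:coker}
Let $n=p^rm$ with $r>0$ and $p\nmid m$, and let $0<d<p^2$. Then $pC^d\cong\Zz/p$ if $r=1$ and $d=p^2-p$, and $pC^d=0$ otherwise.
\end{prop}

We work with the dual of $\Lambda^d$, in the form familiar from the homology of $BU_n$. Let $A=\Zz_{(p)}[b_0,b_1,\dots]$ and $\bar A=A/pA$. Let $A_n^d$ be spanned by the monomials $b_{i_1}\cdots b_{i_n}$ with $i_1+\dots+i_n=d$. The rule
\[\langle b_{i_1}\cdots b_{i_n},f\rangle=\text{the coefficient of }v_1^{i_1}\cdots v_n^{i_n}\text{ in }f\]
is a perfect pairing of $A_n^d$ with $\Lambda^d$. The transpose of $\nabla$ is the derivation $D$ of $A$ given by $Db_i=(i+1)b_{i+1}$.

For $e\geq1$, let $Z_e(n,d)\subset\bar A_n^d$ consist of the reductions of those $F\in A_n^d$ with $DF\in p^eA$. This is the image of $\operatorname{Hom}(C^d,\Zz/p^e)\to\operatorname{Hom}(C^d,\Zz/p)$. Therefore
\begin{equation}\label{eq:summands}
\dim Z_e(n,d)=\#\{\text{cyclic summands of }C^d\text{ of order}\geq p^e\},
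\end{equation}
where summands $\Zz_{(p)}$, if any, are included.

The ring homomorphism $\tau=\exp(tD)$ satisfies
\[\tau b_i=\sum_{l\geq i}\binom li t^{l-i}b_l.\]
So it maps $A$ to $A[[t]]$; equivalently, each $D^j/j!$ preserves $A$. We also write $\tau$ for its reduction mod $p$. Part (1) of the following lemma is the usual argument with the highest variable in a differential polynomial.

\begin{lem}\label{lem:root}
Let $n\geq1$, $q=p^e$, $0<d<q$ and $F\in\bar A_n^d$.
\begin{enumerate}
\item Suppose that $\tau F\equiv F$ mod $t^q$ and that $b_0^{n-1}b_{q-1}$ does not occur in $F$. Then $F=G^p$ for some $G\in\bar A$ with $\tau G\equiv G$ mod $t^{q/p}$.
\item If $p\mid n$, every $F\in Z_e(n,d)$ satisfies both hypotheses of \textup{(1)}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $d<q$, the polynomial $F$ involves only $b_0,\dots,b_{q-2}$. Suppose that some $\partial F/\partial b_k$ is nonzero, and take $k$ maximal. By the chain rule,
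\[\frac{\partial(\tau F)}{\partial b_{q-1}}=\sum_{i\leq k}\binom{q-1}{i}t^{q-1-i}\,\tau\Big(\frac{\partial F}{\partial b_i}\Big).\]
The left side is zero mod $t^q$. On the right, the coefficient of $t^{q-1-k}$ is $(-1)^k\partial F/\partial b_k\neq0$, a contradiction. So all partial derivatives of $F$ vanish, and $F=G^p$. Finally, $(\tau G-G)^p=\tau F-F$ is divisible by $t^q$.

(2) Lift $F$ to $A_n^d$ so that $DF\in qA$. For $0<j<q$,
\[\frac{D^j}{j!}F=\frac1j\cdot\frac{D^{j-1}}{(j-1)!}DF\in pA,\]
which is the first hypothesis. The second needs proof only if $d=q-1$. In that case the coefficient of $b_0^{n-1}b_{q-1}$ in $F$ is $\langle F,s_{q-1}\rangle$, where $s_k=\sum_iv_i^k$. The polynomial $h=(s_q-s_1^q)/p$ lies in $\Lambda$, and $q$ divides
\[\langle DF,h\rangle=\langle F,\nabla h\rangle=\frac qp\,\langle F,s_{q-1}-ns_1^{q-1}\rangle.\]
As $p\mid n$, it follows that $p$ divides $\langle F,s_{q-1}\rangle$.
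\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coker}]
Suppose that $0\neq F\in Z_2(n,d)$. By Lemma \ref{lem:root}, $p\mid d$ and $F=G^p$, where $G\in\bar A_{n/p}^{d/p}$ and $\tau G\equiv G$ mod $t^p$. In particular $DG=0$, that is, $G\in Z_1(n/p,d/p)$. Since $0<d/p<p$, the polynomial $G$ is not a $p$th power.

Apply the lemma to $G$ with $q=p$. By (1), the monomial $b_0^{n/p-1}b_{p-1}$ must occur in $G$, so $d=p(p-1)$. By (2), $p\nmid n/p$, so $r=1$. We have also shown that every nonzero element of $Z_2(n,d)$ contains the monomial $b_0^{n-p}b_{p-1}^p$, whence $\dim Z_2(n,d)\leq1$.

If $F$ belonged to the subspace $Z_3(n,d)$, the lemma would give $\tau G\equiv G$ mod $t^{p^2}$, and then (1) with $q=p^2$ would make $G$ a $p$th power. So $Z_3(n,d)=0$.

Conversely, let $n=pm$ with $p\nmid m$, and put $G=D^{p-1}(b_0^m)/(p-1)!\in A$. Then $DG\in pA$, so $D(G^p)=pG^{p-1}DG\in p^2A$. The coefficient of $b_0^{m-1}b_{p-1}$ in $G$ is $m$, so $G^p$ gives a nonzero element of $Z_2(n,p^2-p)$. The proposition now follows from \eqref{eq:summands}.
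\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Proposition \ref{prop:K}, the nonzero columns of $E_2$ up to $2p^2+3$ are those of $y^i$ and $xy^i$, $0\leq i\leq p-1$, and that of $z$. Between these columns, the only possible differentials of length less than $2p$ are $d_3$ from $y^i$ to $xy^i$ and $d_{2p-1}$ from $xy^i$ to $y^{i+1}$. By Lemma \ref{lem:diff}, in total degrees $\leq2p^2+2$ the page $E_{2p}$ therefore consists of $\Zz/p\{z\}$ and the cohomology of the complex
\[\Lambda\xrightarrow{\nabla}x\Lambda\xrightarrow{\nabla^{p-1}}y\bar\Lambda\xrightarrow{\nabla}xy\bar\Lambda\xrightarrow{\nabla^{p-1}}y^2\bar\Lambda\xrightarrow{\nabla}\cdots.\]

Consider an entry $E_{2p}^{s,2d}$ with $s>0$ and $s+2d\leq2p^2+2$. If it is nonzero, then $s\geq3$ and so $d<p^2$. There are three cases.

\emph{The bottom row, $d=0$.} We have $E_\infty^{3,0}=\Zz/p^r\{x\}$, since $\nabla c_1=n$. The other nonzero entries are the groups $\Zz/p$ generated by $y^i$, $xy^i$ $(1\leq i\leq p-1)$ and $z$. By Lemma \ref{lem:bottom}, no differential hits them.

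\emph{The case $d>0$, $s>3$.} The entry is zero by Proposition \ref{prop:exact}.

\emph{The case $d>0$, $s=3$.} By Proposition \ref{prop:exact}, the kernel of $\nabla^{p-1}\colon\Lambda^d\to\bar\Lambda$ is $\nabla\Lambda^{d+1}+p\Lambda^d$. Hence
\[E_{2p}^{3,2d}=pC^d.\]
By Proposition \ref{prop:coker}, this is $\Zz/p$ if $r=1$ and $d=p^2-p$, and is zero otherwise. No later differential enters column $3$. By the first two cases, none leaves this $\Zz/p$ either, so it survives in total degree $2p^2-2p+3$.

The surviving groups lie in distinct total degrees, because $p+1$ does not divide $p(p-1)$. Thus for $k\leq2p^2+2$ the kernel of $H^k(BPU_n)_{(p)}\to H^k(BU_n)_{(p)}$ is the finite group listed in the theorem. The target is torsion free, so this kernel is $_pH^k(BPU_n)$.\qed

\section{Proof of Theorem \ref{thm:ring}}\label{sec:ring}

Gu's theorem \cite[Theorem 1.1]{Gu21} states that the presentation in Theorem \ref{thm:ring}, without its last relation, holds in dimensions $\leq10$. Choose generators $\alpha_i$ accordingly. None of Gu's relations involves $\alpha_4$, so we are free to change $\alpha_4$ by multiples of $\alpha_2^2$ and $y_{3,0}$. We must arrange that
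\begin{equation}\label{eq:11}
H^{11}(BPU_n)=\Zz/\epsilon_3\{xy_{3,0}\}\oplus\Zz/\delta\{x\alpha_2^2\}\oplus\Zz/\mu\{x\alpha_4\},
\end{equation}
where the last summand is absent if $n<4$. The group is finite, and by Theorem \ref{thm:main} its odd part is the first summand.

For the $2$-primary part we use the same differentials as \cite[Section 8]{Fan24}. A presentation of $C^4$ on three generators replaces both the Schur polynomial calculations and the comparisons with $BPU_2$ and $BPU_4$ made there.

\begin{lem}\label{lem:two}
If $n\equiv2$ mod $4$, then $_2H^{11}(BPU_n)=\Zz/2\{x\alpha_2^2\}$. If $4\mid n$, then $_2H^{11}(BPU_n)$ is cyclic of order $\mu$ and is contained in $xH^8(BPU_n)$.
\end{lem}

\begin{proof}
Take $p=2$. The entries of total degree $11$ are $E^{3,8}$ and $E^{9,2}$, and the second is killed by $d_3(x^2c_2)=x^3c_1$. So
\[{}_2H^{11}(BPU_n)=E_\infty^{3,8}\subset\ker d_7\subset E_4^{3,8}\subset C^4.\]
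Every $f\in\Lambda^4$ with $\nabla f=0$ is a permanent cycle, because its only possible target is $x^3$, which is nonzero by Gu's theorem. The class $[f]\in C^4$ of such an $f$ therefore lies in $E_\infty^{3,8}$ and represents a multiple of $x$. We will compute $\ker d_7$ and show that it is generated by a class of this kind.

Put $a=[c_4]$, $b=[c_2^2]$ and $w=[c_2c_1^2]$. By \eqref{eq:nabla}, the monomials $c_4c_1$ and $c_2c_1^3$ give the relations
\[(n-3)[c_3c_1]=-na,\qquad(n-1)[c_1^4]=-3nw,\]
which eliminate the other two monomials of $\Lambda^4$. The remaining monomials $c_5$, $c_3c_2$, $c_3c_1^2$, $c_2^2c_1$, $c_1^5$ of $\Lambda^5$ then give, in this order and up to units, the defining relations of $C^4$:
\begin{gather*}
(n-4)a=0,\qquad(n-2)(n-3)b=n(n-1)a,\\
(n-2)(n-3)w=2n^2a,\qquad2(n-1)w+nb=0,\qquad n^2w=0.
\end{gather*}
For $n=2$ we add $a=0$. Modulo $2$, $\nabla$ sends $a,b,w$ to $c_3,0,c_1^3$. Hence $E_4^{3,8}$ is generated by $2a$, $b$ and $2w$. Lemma \ref{lem:diff}(3) gives
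\[d_7(2a)=\tbinom{n-1}3zc_1,\qquad d_7(b)=\tbinom n2zc_1.\]

Suppose that $n\equiv2$ mod $4$. The relations reduce to $2a=4w=0$ and $2b=2w$. So $E_4^{3,8}=\Zz/4\{b\}$, and $\ker d_7=\Zz/2\{2b\}$. The kernel of $\nabla$ on $\Lambda^2$ is $E_\infty^{0,4}$ and is generated by $g=2nc_2-(n-1)c_1^2$, so $\alpha_2$ restricts to a unit times $g$. Since $[g^2]=(n-1)^2[c_1^4]=2w=2b$, the first assertion follows.

Suppose that $4\mid n$. Then $n-2$ is twice a unit, so the second and third relations express $2b$ and $2w$ in terms of $a$. After substitution the fourth becomes $\frac12n^2a=0$. As $\gcd(n-4,\frac12n^2)=\gcd(n-4,8)=2\mu$, the relations reduce to
\[2\mu a=0,\qquad 2w=0,\qquad 2b=4a.\]
Thus $C^4=\Zz/(2\mu)\{a\}\oplus\Zz/2\{b-2a\}\oplus\Zz/2\{w\}$, and $b$ has order $\mu$. Now $d_7(2a)\neq0$ and $d_7(b)=0$, so $\ker d_7=\langle4a,b\rangle=\Zz/\mu\{b\}$. The classical quadratic seminvariant
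\[f=n(n-1)c_4-(n-1)(n-3)c_3c_1+\tbinom{n-2}2c_2^2\]
satisfies $\nabla f=0$ by \eqref{eq:nabla}. Its class $[f]=2n(n-1)a+\binom{n-2}2b=\binom{n-2}2b$ is an odd multiple of $b$, which proves the second assertion.
\end{proof}

If $4\nmid n$, we now know that $H^{11}(BPU_n)$ is the direct sum of the first two groups in \eqref{eq:11}. When $\alpha_4$ is present, subtracting a combination of $y_{3,0}$ and $\alpha_2^2$ from it makes $x\alpha_4=0$. If $4\mid n$, then $x\alpha_2=0$, so by Lemma \ref{lem:two} the $2$-primary component of $x\alpha_4$ generates $_2H^{11}(BPU_n)\cong\Zz/\mu$. Subtracting a multiple of $y_{3,0}$ from $\alpha_4$ removes the odd component. In both cases \eqref{eq:11} holds.\qed

\end{document}
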